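\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\spnewtheorem{observation}{Observation}{\bfseries}{\itshape}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\mainmatter

\title{Spatial Treemaps with Exact Areas and All Adjacencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{hierarchical map} consists of regions that are recursively divided into smaller regions. We show that every such map, of any depth, can be redrawn as a rectilinear treemap that keeps all adjacencies on all levels and gives every region a prescribed area, and we determine how complex the regions have to be. In polynomial time we find a treemap whose maximum number of corners per region is within a constant factor of optimal, even when compared with drawings that ignore the areas. For binary hierarchies, four bends per cut are always sufficient and sometimes necessary. If each region meets each sibling and the boundary of its parent a bounded number of times, the worst-case number of corners at depth $h$ is $\Theta(h)$. It becomes $\Theta(h^2)$ if all regions must be arbitrarily close to rectangles.
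\end{abstract}

\section{Introduction}

A treemap shows a hierarchy as a family of nested shapes whose areas represent data values~\cite{s92}. In a \emph{spatial} treemap~\cite{wd08} the hierarchy comes from a map: a country is divided into provinces, the provinces into districts, and so on. Such a picture should meet three demands. The areas should be correct, regions should touch exactly when they touch in the map, and the shapes on every level should be simple.

Buchin et al.~\cite{belns11} studied this problem for two levels, with all regions drawn as rectangles. Rectangles cannot keep all adjacencies, so they maximize the number of adjacencies that are kept. Their efficient exact algorithms assume orthogonally convex top-level regions, and they do not prescribe areas. For deeper hierarchies there are treemaps with exact areas and well-shaped regions that disregard adjacencies~\cite{bsw14}, and heuristics that try to retain them~\cite{p25}.

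Much more is known for a single level, where a treemap is a cartogram. Rectangles again do not suffice; the rectangular layouts that accept all area assignments were characterized by Eppstein et al.~\cite{emsv12}. However, de Berg, Mumford and Speckmann~\cite{bms09} proved that exact areas and all adjacencies can be achieved together by rectilinear polygons with 40 corners, provided that the dual graph is a simple triangulated graph. The bound was lowered to 34~\cite{kn07}, to 12 with four bends per edge~\cite{br11}, to 10~\cite{a13a}, and finally to the optimal value 8~\cite{a13b}.

These theorems do not settle the hierarchical case. If we apply them to the bottom level, they give no control over the higher levels, because a union of many octagons can have many corners. If we apply them from the top down, then each region has to be subdivided inside a shape that is already fixed. Moreover, the subdivisions on the two sides of a border have to interleave along it in the order given by the map. We are not aware of earlier bounds that hold on all levels at once.

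In this paper we keep all adjacencies and all areas, and minimize the number of corners. We allow any depth and any region shapes. We borrow two ideas: thin corridors that restore adjacencies~\cite{bms09}, and routing along a tour around a spanning tree, as in the work of Pach and Wenger~\cite{pw01}. Our last lower bound also follows their use of separators. Like several of the earlier cartograms, our drawings have thin parts, and they preserve the topology of the map but not its compass directions.

\paragraph{\bf Results}
Our main result is that exact areas cost only a constant factor, in all regions simultaneously. Any rectilinear drawing of a hierarchical map can be turned, in linear time, into one with prescribed areas in which every region has at most 9 times as many corners. Without a given drawing, we approximate the smallest possible maximum number of corners within a factor of 18 in polynomial time. We do not claim that these two constants are best possible.

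We then determine the worst case. For a binary hierarchy we draw each cut with at most four bends in linear time, and we show that three bends do not suffice. For a hierarchy of depth $h$ in which a region meets each sibling and the boundary of its parent at most $\lambda$ times, the tight bound is $\Theta(\lambda h)$ corners per region. Finally, we ask that every region be arbitrarily close to a rectangle. This is always possible, and for constant $\lambda$ the tight bound becomes $\Theta(h^2)$. For binary hierarchies, \emph{every} rectangular treemap can be perturbed to have all the adjacencies of the map.

\section{Preliminaries}

\paragraph{\bf Maps and Layouts}
A \emph{map} is a subdivision of a closed disk into $n\ge2$ closed disks, its \emph{cells}. Its \emph{faces} are the cells and the exterior. As usual, no point belongs to more than three faces. A point on three faces is a \emph{junction}, and the boundary arcs between junctions are \emph{edges}. They form a connected cubic plane multigraph, which by Euler's formula has $2n-2$ junctions and $3n-3$ edges. Junctions and edges on the boundary of the disk are \emph{outer}; the others are \emph{inner}.

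A \emph{hierarchy} is a rooted tree whose leaves are the cells and whose other nodes have at least two children. We require that the union of the cells below each node is a closed disk, and call it a \emph{region}. In particular, cells are regions. We write $h$ for the depth of the tree. Every cell $f$ has a weight $w(f)>0$. The weights sum to 1, and $\mu$ denotes the smallest one.

The children of a region form its \emph{local map}, whose edges we call \emph{borders}. The \emph{multiplicity} $\lambda$ is the largest number of borders shared by two faces of a local map, the exterior included. In a binary hierarchy every local map has three borders and $\lambda=1$. The border between the two children is then called a \emph{cut}.

A \emph{layout} is a rectilinear subdivision of the unit square that is the image of the map under a homeomorphism. Thus a layout has the same adjacencies as the map, on every level. It is \emph{exact} if every cell $f$ has area $w(f)$. A \emph{bend} of a path is an interior point at which it changes direction, and the \emph{corners} of a region are the bends of its boundary. In running times, arithmetic operations have unit cost.

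\paragraph{\bf Flat Angles and Strokes}
At every junction of a layout one face has an angle of $180^\circ$ and the other two have right angles. At an outer junction the flat face is the exterior. Accordingly, a \emph{flat assignment} $\varphi$ of a map chooses at every junction $v$ one incident face $\varphi(v)$, which has to be the exterior if $v$ is outer. We impose no other condition.

The two edges at $v$ that bound $\varphi(v)$ are \emph{paired} at $v$, and the third edge is the \emph{stem} of $v$. Concatenating paired edges partitions the edges into open and closed curves, which we call \emph{strokes}. Every junction is interior to exactly one stroke. The outer boundary is a closed stroke.

Let $v$ be a junction on the boundary $\partial R$ of a region $R$. Then $\partial R$ separates one of the faces at $v$, denoted $f(v,R)$, from the other two. We say that $R$ \emph{turns} at $v$ if $\varphi(v)\ne f(v,R)$, and we let $t_\varphi(R)$ be the number of turns of $R$. The turns are exactly the junctions at which $\partial R$ uses two edges that are not paired.

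\begin{observation}\label{obs:turns}
In a layout with flat assignment $\varphi$, every region $R$ has at least $t_\varphi(R)$ corners. If every stroke has at most $b$ bends, then $R$ has at most $(b+1)\max\{1,t_\varphi(R)\}$ corners.
\end{observation}

Indeed, every turn is a corner, and the turns divide $\partial R$ into arcs that each lie in one stroke.

\section{Without preserving rectangles}

We first put no restriction on the shapes other than their number of corners. We show that every flat assignment can be realized with exact areas and few bends per stroke. After that, it only remains to choose a flat assignment with few turns.

\subsection{Given the flat angles}

Fix a flat assignment $\varphi$. We will hang all junctions from a tree near the top of the square. The edges outside this tree will be closed near the bottom, where they control the areas.

Suppose that every inner junction selects one of its edges as its \emph{parent edge}, such that following parent edges always leads to the outer boundary. A junction is \emph{broken} if its parent edge is its stem. An inner edge that is not a parent edge is a \emph{portal}. Since there are equally many outer junctions and outer edges, the number of portals is $(3n-3)-(2n-2)=n-1$.

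\begin{lemma}\label{lem:forest}
In $O(n)$ time we can select parent edges such that every inner stroke either
\begin{itemize}
\item[(a)] has no broken interior junction and at most one portal, or
\item[(b)] has one broken interior junction and at most two portals.
\end{itemize}
Suppose that the inner strokes can be ordered such that each has an end on the outer boundary or in the interior of an earlier stroke. Then all of them are of type~(a).
\end{lemma}

\begin{proof}
We grow a set of reached junctions, starting with the outer ones. Each step reaches all interior junctions of one stroke.

Whenever a stroke with unreached interior junctions has a reached end, we direct the parent edges of these junctions along the stroke toward that end. Only the edge at the other end can become a portal.

If there is no such stroke, we take an edge from an unreached junction $v$ to a reached one. This edge is the stem of $v$, since otherwise $v$ would have been reached or the first rule would apply. We make it the parent edge of $v$, and direct the other interior junctions of the stroke through $v$ along that stroke toward $v$. Only the two end edges can become portals, or a single edge if the stroke is closed.

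Strokes without interior junctions are single edges and have type~(a). If an order as in the statement exists, the first rule always applies to the earliest stroke with unreached interior junctions. Two queues of candidates give linear time.
\end{proof}

Remove a small piece from the middle of every portal and of one outer edge. What remains is a plane tree $Y$. We root it at the loose end of the outer path that comes last in clockwise order, so that the outer path is the leftmost path of $Y$. Every junction has a left and a right child. If it is not broken, one of its two child edges is paired with the edge toward the root, and we call that child \emph{straight}.

Let $\ell_0,\dots,\ell_{2n-2}$ be the leaves from left to right. The leaf $\ell_0$ lies on the outer path, and the portals match the other leaves in pairs. The removed pieces are disjoint arcs in the single face of $Y$, so any two pairs are nested or disjoint.

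Choose numbers $0=x_0<\dots<x_{2n-2}<1$ and a small $\eta>0$. We draw the map as follows.
\begin{enumerate}
\item The leaf $\ell_i$ gets the $x$-coordinate $x_i$. An unbroken junction gets the $x$-coordinate of its straight child. A broken junction gets the average of those of its two children.
\item The junctions get heights in $(1-\eta,1)$ that increase toward the root.
\item Every portal gets a height in $(0,1-\eta)$, larger than the heights of the portals that enclose it. Its two leaves are placed at this height and joined by a horizontal segment, its \emph{bracket}.
\item Every edge of $Y$ runs vertically from the child to the height of the parent, and then horizontally to the parent if necessary. The outer path lies on the left side of the square, and we close it around the other three sides.
\end{enumerate}
We regard the bottom side of the square as one more bracket, which encloses all others.

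\begin{lemma}\label{lem:shape}
The drawing is a layout with flat assignment $\varphi$. Strokes of type~(a) and the outer stroke have at most four bends, and strokes of type~(b) have at most eight. Every cell lies directly above exactly one bracket.
\end{lemma}

\begin{proof}
By induction, the subtree of a junction $v$ is drawn without crossings, within the $x$-range of its leaves and not above $v$. Indeed, the subtrees of the two children have disjoint $x$-ranges, and the horizontal pieces at $v$ pass above both. A bracket crosses nothing, since the vertical segments between its ends stop at higher brackets. The drawing has the same cyclic edge orders and the same outer face as the map, so it is a layout.

The paired edges are both vertical at an unbroken junction and both horizontal at a broken one. Hence the flat assignment is $\varphi$. An inner stroke has two bends for each portal, two next to a broken interior junction, and at most one next to each of its ends. This gives $2+2=4$ bends for type~(a) and $4+2+2=8$ for type~(b).

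Every horizontal piece of $Y$ has an end at which the edge bends downward, and there the face above the piece extends further down. So the lowest side of every cell lies on a bracket. A bracket contains no junction and thus has a single cell directly above it. Since there are $n$ brackets and $n$ cells, this is a bijection.
\end{proof}

\begin{lemma}\label{lem:areas}
In $O(n)$ time we can choose the coordinates such that the layout is exact.
\end{lemma}

\begin{proof}
Let $f_e$ be the cell directly above a bracket $e$; it does not depend on the coordinates. Let $U_e$ be the union of $f_e$ and the cells of all brackets that $e$ encloses, and let $W_e$ be its weight. It suffices to give every $U_e$ area $W_e$. Let $k(e)\le n-1$ be the number of brackets that enclose $e$, so that $k(e)=0$ for the bottom side. Fix $0<\rho\le\mu/2$ and put $\eta=\rho\mu/5$. Note that $n\rho\le1/2$.

We give $e$ the length $L_e=W_e(1+k(e)\rho)$. The bottom side thus has length 1. With $k=k(e)$, the brackets immediately inside $e$ have total length
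\[
(W_e-w(f_e))(1+(k+1)\rho)\;\le\;L_e+\rho-\mu\;<\;L_e .
\]
We can therefore place them from the outside in, dividing the remaining length among the gaps before, between and after them. This fixes the $x_i$.

Provisionally, put $e$ at height $y_k=1-1/(1+k\rho)\le 1/3$. These heights satisfy
\[
y_{k+1}-y_k=\frac{\rho}{(1+k\rho)(1+(k+1)\rho)}\ge\frac{4\rho}{9}.
\]
The rectangle between $e$ and the top of the square has area $L_e(1-y_k)=W_e$. Below height $1-\eta$ it coincides with $U_e$, because a point there belongs to the cell of the first bracket vertically below it. Hence the area of $U_e$ differs from $W_e$ by at most $\eta$. For the bottom side there is no error.

Moving any other bracket $e$ vertically transfers area between $f_e$ and the cell of the bracket immediately enclosing $e$. This changes the area of $U_e$ at rate $L_e$, and it does not change the area of any other $U_{e'}$. So we can correct all errors independently. Each bracket moves by at most $\eta/L_e\le\rho/5<2\rho/9$. Thus nested brackets keep their order and stay below $1-\eta$. All provisional areas, and their sums over the nesting tree, can be computed in linear time.
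\end{proof}

The proof leaves some freedom that we will need in Section~\ref{sec:rect}. For each cell $f_e$, pick one of the gaps of $e$. The rectangle above this gap, from $e$ up to height $1-\eta$, belongs to $f_e$. We call it the \emph{column} of the cell.

\begin{observation}\label{obs:columns}
If $\rho$ tends to zero and the chosen gaps get almost all of the remaining length, then the columns tend to strips of full height that partition the square with the correct areas. Their order does not depend on the weights. The outer junctions lie on the left side of the square, and their heights in $(1-\eta,1)$ can be fixed knowing only a lower bound on $\mu$.
\end{observation}

Together with Observation~\ref{obs:turns}, the three lemmas give the main theorem of this subsection.

\begin{theorem}\label{thm:flat}
Given a hierarchical map with $n$ cells, weights, and a flat assignment $\varphi$, we can compute in $O(n)$ time an exact layout in which every region $R$ has at most $9\max\{1,t_\varphi(R)\}$ corners.
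\end{theorem}

\begin{corollary}\label{cor:nine}
From any layout, with arbitrary areas, we can compute in linear time an exact layout in which every region on every level has at most 9 times as many corners.
\end{corollary}

For instance, suppose that all regions of the given layout are rectangles, as in the output of~\cite{belns11}. The inner strokes are then the maximal inner segments. Sorting them by decreasing $y-x$ of their top or left end gives an order as in Lemma~\ref{lem:forest}. So any areas can be realized with at most $5\cdot4=20$ corners per region, whatever the depth.

\subsection{Unconstrained flat angles}

We now choose the flat assignment ourselves. By Observation~\ref{obs:turns} and Theorem~\ref{thm:flat}, we lose only a constant factor if we count turns instead of corners. Turns can be handled by linear programming.

Use variables $x_{v,f}\ge0$ for every junction $v$ and incident face $f$, with $\sum_f x_{v,f}=1$. At outer junctions the variable of the exterior is set to 1. We minimize $t$ subject to
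\[
\sum_{v\in\partial R}\bigl(1-x_{v,f(v,R)}\bigr)\le t\qquad\text{for every region }R .
\]
A layout with at most $k$ corners per region gives an integral solution with $t\le k$. Take an optimal fractional solution, and let $\varphi(v)$ be a face with the largest value $x_{v,f}$. If $R$ turns at $v$, then $x_{v,f(v,R)}\le1/2$. Hence $t_\varphi(R)\le2t\le2k$ for all $R$, and Theorem~\ref{thm:flat} applies.

\begin{theorem}\label{thm:approx}
Given a hierarchical map, let $k$ be the smallest number such that some layout, with arbitrary areas, has at most $k$ corners in every region. For any weights, we can compute in polynomial time an exact layout with at most $18k$ corners in every region.
\end{theorem}

To bound $k$ in the worst case, we choose the flat angles separately in each local map. The \emph{home} of a junction $v$ is the lowest region that contains at least two of the cells at $v$. The home is the only region whose local map has $v$ as a junction.

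\begin{lemma}\label{lem:local}
Every local map has a flat assignment in which each of its cells turns at most $8\lambda$ times.
\end{lemma}

\begin{proof}
Every simple planar graph has an orientation with out-degree at most 3, which can be found in linear time~\cite{ce91}. Orient the adjacency graph of the children in this way, and direct every adjacency with the exterior toward the exterior. Call a border \emph{outgoing} for a child if the corresponding adjacency is directed away from it. A child has at most $4\lambda$ outgoing borders.

The three faces at a junction are pairwise adjacent there, so at most one of them has no outgoing border that ends at this junction. Make that face flat if it exists, and choose arbitrarily otherwise. At an outer junction this selects the exterior. A child now turns only at ends of its outgoing borders.
\end{proof}

Define $\varphi(v)$ as the face at $v$ that lies in the flat face of the local map of its home. Using lowest-common-ancestor queries, we can compute $\varphi$ in linear time.

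\begin{lemma}\label{lem:depth}
A region $R$ at depth $d$ has $t_\varphi(R)\le8\lambda d$.
\end{lemma}

\begin{proof}
Let $v$ be a junction on $\partial R$, with home $H$. If $R$ contains two faces at $v$, then $H\subseteq R$. The third face is exterior to $H$ and therefore flat, so $R$ does not turn.

Otherwise $R$ contains only the face $f(v,R)$. If this face is not in $H$, it is flat, and again there is no turn. If it is in $H$, then $H$ is a proper ancestor of $R$. In that case $R$ turns at $v$ only if the child of $H$ containing $R$ turns at $v$ in the local map of $H$. By Lemma~\ref{lem:local}, this happens at most $8\lambda$ times for each of the $d$ ancestors.
\end{proof}

\begin{theorem}\label{thm:depth}
Given a hierarchical map with $n$ cells, depth $h$ and multiplicity $\lambda$, and any weights, we can compute in $O(n)$ time an exact layout with at most $72\lambda h$ corners in every region.
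\end{theorem}

In a binary hierarchy all junctions of a local map are outer, and the inner strokes of $\varphi$ are exactly the cuts. Every cut ends on the outer boundary or in the interior of the cut of an ancestor. So by Lemma~\ref{lem:forest} all cuts have type~(a). Every corner of a region is a corner of the square, or a bend or an end of the cut of an ancestor.

\begin{theorem}\label{thm:four}
Given a map with $n$ cells, a binary hierarchy, and any weights, we can compute in $O(n)$ time an exact layout in which every cut has at most four bends. A region at depth $d$ has at most $6d+4$ corners.
\end{theorem}

This gives constant average complexity at every level of detail, for all hierarchies.

\begin{corollary}
Every weighted hierarchical map has an exact layout in which any $m$ regions that partition the map have at most $12m-8$ corners in total.
\end{corollary}

\begin{proof}
Every map has a cell with exactly one outer edge. Indeed, if some cell has several, take a shortest stretch of the outer boundary between two edges of one cell. A cell with an edge in this stretch has all its outer edges there by planarity, and so it has only one. Removing such a cell leaves a disk. By repeating this in every local map, we refine the hierarchy to a binary one.

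Now apply Theorem~\ref{thm:four}. The $m$ regions are separated by $m-1$ cuts. Each bend and each end of these cuts accounts for two corners, and the square accounts for four.
\end{proof}

\subsection{Lower bounds}

We now show that Theorems~\ref{thm:depth} and~\ref{thm:four} are tight. A \emph{dent} of a region is a disk bounded by an arc of the region's boundary, called its \emph{base}, and a path through the region's interior.

Suppose that in a layout the base lies in the interior of a straight part of the boundary. Then both ends of the path are perpendicular to the base, so the path has an even number of bends, at least two. If it has at most three bends, the dent is a rectangle.

Take a map with $\lambda h$ pairwise disjoint dents on its outer boundary, and let the hierarchy split off $\lambda$ of them on each level. It has depth $h$ and multiplicity $\lambda$. In any layout, all but at most four of the bases avoid the corners of the square. Each such dent gives the remaining cell at least four corners, namely two bends and two ends.

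\begin{theorem}
For all $\lambda,h\ge1$ there is a hierarchical map of depth $h$ and multiplicity $\lambda$ such that every layout has a region with at least $4\lambda h-16$ corners.
\end{theorem}

The second construction uses the areas. The root is divided by a cut $\gamma$ into regions $P$ and $Q$. Choose four disjoint stretches of $\gamma$. In the interior of stretch $j$, place a dent $P_j$ of $P$ and a dent $Q_j$ of $Q$ with overlapping bases. Inside the overlap, place a dent $A_j$ of $P_j$ and a dent $B_j$ of $Q_j$ with disjoint bases. All bases have distinct endpoints. The hierarchy splits off the dents one at a time, which gives 18 cells. The cells $A_j$ and $B_j$ have weight $2u$, and all other cells have weight $u$, where $u=1/26$.

Suppose that in an exact layout every cut has at most three bends. Then some stretch $j$ is straight, say vertical, and $P_j$, $Q_j$, $A_j$ and $B_j$ are all rectangles. Let $a$ and $b$ be the heights of $A_j$ and $B_j$, and let $z$ be the width of $P_j$. Since $A_j\subset P_j$, we have $az\ge2u$. The horizontal slab of $P_j$ next to the base of $B_j$ is disjoint from $A_j$, so $bz\le u$. Hence $b\le a/2$. The same argument in $Q_j$ gives $a\le b/2$, a contradiction.

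\begin{theorem}
There is a weighted map with a binary hierarchy such that every exact layout has a cut with at least four bends.
\end{theorem}

If we increase the ratio between the two weights, the same proof applies to layouts whose areas are correct only up to any fixed factor.

\section{Staying close to rectangles}\label{sec:rect}

In the layouts above, the area of a region can be spread over many columns. We now require each region to be a rectangle except for arbitrarily thin corridors.

A \emph{slice-and-dice treemap} represents the root by the unit square, and divides the rectangle of every region into parallel strips of the correct areas, one for each child. The direction of the strips may vary from region to region, and adjacencies are ignored. For binary hierarchies, every rectangular treemap has this form. A layout is \emph{$\varepsilon$-close} to such a treemap if every region contains a rectangle whose sides are within distance $\varepsilon$ of those of its rectangle in the treemap.

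\subsection{Algorithm}

We need a way to route paths along the boundary of a polygon.

\begin{lemma}\label{lem:route}
Let $Q$ be a simple rectilinear polygon with $k$ corners. Let $s_1,\dots,s_m$ and $t_1,\dots,t_m$ be two sequences of points on $\partial Q$, each in clockwise order and avoiding the corners. For all small $\delta>0$ there are disjoint rectilinear paths in $Q$, within distance $\delta$ of $\partial Q$ and with at most $3(k+2)$ bends each, that join each $s_i$ to the point at distance $\delta$ perpendicularly inward from $t_i$.
\end{lemma}

\begin{proof}
We measure distance in the maximum norm. For small $d$, the points of $Q$ at distance $d$ from $\partial Q$ form a closed rectilinear curve with $k$ corners, the \emph{track} at depth $d$.

First suppose that $s_1,\dots,s_m,t_1,\dots,t_m$ appear in this clockwise order. Choose depths $\delta>d_1>\dots>d_m>0$. Path $i$ goes inward from $s_i$ to depth $d_i$, follows the track clockwise to the position of $t_i$, and continues inward. It has at most $k+2$ bends. For $i<j$, path $i$ passes depth $d_j$ only at $s_i$, before the track part of path $j$ begins. Path $j$ passes depth $d_i$ only at $t_j$, after the track part of path $i$ ends. So the paths are disjoint.

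In general, choose $u_1,\dots,u_m$ in a short interval between $s_m$ and $s_1$, and $v_1,\dots,v_m$ in a disjoint short interval between $t_m$ and $t_1$. Apply the special case in three consecutive layers of depth $\delta/3$: from $s$ to $u$, from $u$ to $v$, and from $v$ to $t$.
\end{proof}

We draw the regions from the top down. Call a junction on $\partial R$ \emph{pending} for $R$ if its third edge lies inside $R$. When we reach a region $R$ at depth $d$, the following will hold.
\begin{itemize}
\item The boundary of $R$ has been drawn and encloses the correct area. It contains a rectangle $K$, the \emph{core} of $R$, in its interior.
\item The pending junctions have been placed on $\partial R$, away from corners. They are joined to non-corner points of $\partial K$ by disjoint paths between $\partial R$ and $\partial K$, which we call \emph{wires}. Each wire has $O(\lambda(d+1))$ bends.
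\end{itemize}
A wire will become the initial part of the third edge of its junction. For the root we place the outer junctions on one side of the square, take a slightly smaller square as the core, and use straight wires.

Suppose that $R$ is not a cell. We will draw its local map in a rectangle $K'$ slightly smaller than $K$, using Theorem~\ref{thm:flat} with the flat assignment of Lemma~\ref{lem:local}. We rotate and scale this drawing so that its columns have the desired direction.

By Observation~\ref{obs:columns}, we can fix the positions of its outer junctions on $\partial K'$ in advance. Apply Lemma~\ref{lem:route} to $K$ to extend the wires of these junctions to these positions, and the other wires to points of $\partial K'$ in the correct cyclic order. The former wires divide the part of $R$ outside $K'$ into small pieces, one for each outer border of the local map. Give each piece to the child of that border, and subtract its area from the weight of the child. Now draw the local map in $K'$ with the reduced weights. Every child gets exactly its prescribed area.

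Place the remaining junctions of each inner border on its part in $K'$, in the correct order and away from bends. Consider a child $C$, and let $Q=C\cap K'$. This polygon has at most $72\lambda$ corners. Each pending junction of $C$ either lies on $\partial Q$ or has a wire that ends on $\partial Q$. Apply Lemma~\ref{lem:route} to $Q$ to lead all these points to the middle of one side of the column of $C$ that lies on $\partial Q$. Shrink the column slightly to obtain the core of $C$, and extend the paths straight to it. Each wire has gained $O(\lambda)$ bends, so both invariants hold for $C$.

The boundary of $C$ consists of parts of $\partial R$, parts of $\partial Q$, and at most $2\lambda$ wires. Hence $C$ has $O(\lambda^2(d+1))$ more corners than $R$.

It remains to check closeness. If $K$ is close to the rectangle of $R$ in the treemap, then the part of $R$ outside $K$ has small area. By Observation~\ref{obs:columns}, the cores of the children then tend to the strips of that rectangle as the error of $K$ and the free parameters tend to zero. The depth is finite, so we can achieve any $\varepsilon>0$. Finally, rotating the drawing in $K'$ by $180^\circ$ reverses the order of the columns. For two children we can therefore obtain either order.

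\begin{theorem}\label{thm:close}
Let a weighted hierarchical map of depth $h$ and multiplicity $\lambda$ be given, together with a direction of strips for every region. There is a slice-and-dice treemap with these directions such that, for every $\varepsilon>0$, some exact layout with $O(\lambda^2h^2)$ corners per region is $\varepsilon$-close to it. If the hierarchy is binary, this holds for every rectangular treemap.
\end{theorem}

\subsection{Lower bound}

We show that the quadratic dependence on $h$ is necessary, even if the rectangles can be chosen freely. The map will consist of dents that are split off in a scrambled order.

Fix the constants $r=2^{25}$ and $q=32r+1$. A \emph{coloring} is a sequence of length $h$ with entries in $\{1,\dots,q\}$. A \emph{change} is a pair of consecutive entries that differ. A color is \emph{rare} in a coloring if it occurs at most $h/r$ times.

\begin{lemma}\label{lem:perm}
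There is a constant $0<\alpha\le1/16$ such that, for all large $h$, some permutation $\pi$ of $\{1,\dots,h\}$ has the following property. If $a$ and $b$ are colorings with at most $\alpha h$ changes each, then there are fewer than $h/8$ indices $i$ such that $a(i)=b(\pi(i))$ and this color is rare in $b$.
\end{lemma}

\begin{proof}
The number of colorings with at most $\alpha h$ changes is at most $q^{\alpha h+1}\sum_{j\le\alpha h}\binom hj$. This is at most $2^{h/2}$ if $\alpha$ is small and $h$ is large.

Fix $a$, $b$, and a set of $\lceil h/8\rceil$ indices. Reveal a uniformly random permutation on these indices one at a time. Each index satisfies the condition with conditional probability at most $(h/r)/(h/2)=2^{-24}$. So all of them do with probability at most $2^{-3h}$. There are at most $2^h$ pairs $(a,b)$ and $2^h$ sets, so the total failure probability is less than 1.
\end{proof}

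Take pairwise disjoint dents $D_1,\dots,D_h$ on the outer boundary, with $D_i$ at position $\pi(i)$ in clockwise order. Let $R_i$ be what remains of the map after removing $D_1,\dots,D_i$. The children of $R_{i-1}$ are $D_i$ and $R_i$. All $h+1$ cells have weight $\mu=1/(h+1)$.

Consider an exact layout in which every region contains a rectangle that misses at most $\mu^3/100$ units of its area. Every layout that is $\varepsilon$-close to a treemap has this property once $\varepsilon$ is small enough.

\begin{lemma}\label{lem:line}
After rotating the layout, there are a set $I$ of at least $h/4$ indices and a horizontal line $\ell$, avoiding all corners and junctions, that contains interior points of the dents $D_i$, $i\in I$, from left to right in increasing order of $i$.
\end{lemma}

\begin{proof}
Let $K_0$ be the square, and let $K_i$ be the intersection of the rectangles of $R_1,\dots,R_i$. Let $K_i'$ be the intersection of $K_{i-1}$ with the rectangle of $D_i$. Then $K_i$ and $K_i'$ miss at most $h\mu^3/100\le\mu^2/100$ units of the area of $R_i$ and $D_i$, respectively. In particular, their widths and heights are at least $\mu/2$. They lie in $K_{i-1}$, have disjoint interiors, and leave an area of at most $\mu^2/50$ of $K_{i-1}$ uncovered.

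Each $K_i'$ lies to the left of, to the right of, above, or below $K_i$. After a rotation, it lies to the left for all $i$ in a set $I$ of size at least $h/4$. For such $i$, the parts of $K_{i-1}$ directly above and below $K_i'$ are uncovered. Their total height is thus at most $(\mu^2/50)/(\mu/2)=\mu/25$. Since $K_h\subseteq K_{i-1}$ has height at least $\mu/2$, a generic horizontal line near the middle of $K_h$ passes through the interior of $K_i'$ for every $i\in I$. For $i<j$ in $I$ we have $K_j'\subseteq K_i$, which gives the order.
\end{proof}

Let $X$ be the number of crossings between $\ell$ and the cuts. They lie on distinct vertical sides of $R_h$, so $R_h$ has at least $X$ corners.

Overlay the layout with the part of $\ell$ inside the square. This gives a planar graph with $N=X+2h+2$ vertices. For $i\in I$, let $z_i$ be the left end of the component of $\ell\cap D_i$ that contains the point from Lemma~\ref{lem:line}, and let $z_i'$ be an end of the base of $D_i$. Both are vertices of the cycle $\partial D_i$.

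We use a theorem of Lipton and Tarjan~\cite{lt80}. If the vertices of an $N$-vertex planar graph have nonnegative costs of total at most 1, then for any $0<\beta\le1$ we can remove $O(\sqrt{N/\beta})$ vertices so that every component has cost at most $\beta$. Give each $z_i$ cost $1/h$ and take $\beta=1/(16r)$. We obtain a set $Z$ of $O(\sqrt N)$ vertices whose removal leaves at most $h/(16r)$ of the $z_i$ in each component.

Merge components into groups for as long as this bound is maintained. In the end, at most one group contains $h/(32r)$ or fewer of the $z_i$. So there are at most $q$ groups, and we use them as colors.

Suppose that $|Z|\le\alpha h$. Call $i\in I$ \emph{intact} if $Z$ avoids $\partial D_i$. The dents are disjoint, so at least $h/4-\alpha h\ge3h/16$ indices are intact. For intact $i$, the vertices $z_i$ and $z_i'$ lie in the same component, and we set both $a(i)$ and $b(\pi(i))$ to its color.

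Between consecutive intact $z_i$ along $\ell$, the color can change only if there is a vertex of $Z$ between them. The same holds for the $z_i'$ along the outer boundary. Hence $a$ and $b$ extend to colorings with at most $\alpha h$ changes each.

Fewer than $r$ colors are not rare in $b$, and they account for at most $r\cdot h/(16r)=h/16$ intact indices. This leaves at least $h/8$ indices that contradict Lemma~\ref{lem:perm}. Therefore $|Z|>\alpha h$, which implies $N=\Omega(h^2)$ and $X=\Omega(h^2)$.

\begin{theorem}
For every large $h$ there is a map with a binary hierarchy of depth $h$ and equal weights that has the following property. For small enough $\varepsilon>0$, every exact layout that is $\varepsilon$-close to a rectangular treemap has a region with $\Omega(h^2)$ corners.
\end{theorem}

\end{document}
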